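\documentclass[prb,aps]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sxy{\sigma_{xy}}
\def\sxx{\sigma_{xx}}
\def\p{\partial}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cN{{\cal N}}

\begin{document}

\title{Composite Fermion Hall Conductance at Finite Band Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a formula for the composite fermion Hall conductance of electrons with screened repulsive interactions in smooth disorder. It holds at any band mass, temperature and disorder strength, with or without particle-hole symmetry, and is asymptotically exact at low frequencies above the drift frequency. For Gaussian disorder it reads $(-\nu+\nu^2\,\p\ln\chi/\p\nu)\,e^2/h$, where $\chi$ is the compressibility. At $\nu=1/2$ this tends to $-e^2/2h$ as the band mass vanishes, but at every non-zero mass it differs from $-e^2/2h$ for all but isolated disorder strengths. At zero frequency, a semiclassical calculation gives the same correction multiplied by two.
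\end{abstract}

\maketitle

Near filling factor $\nu=1/2$, a two-dimensional electron gas in a strong magnetic field conducts like a metal.\cite{exp} This behavior is usually described in terms of composite fermions,\cite{jain,hlr} which are electrons carrying two quanta of statistical flux. (At other even denominators they carry $1/\nu$ quanta.) The attached flux cancels the applied field on average, and its motion generates a Hall voltage. In units of $h/e^2$, the two resistivity tensors are therefore related by
\be
\rho^f=\rho+\frac{\ep}{\nu},\qquad \ep=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\label{connection}
\ee
This relation involves no approximation. It defines the composite fermion conductivity $\sigma^f=(\rho^f)^{-1}$ in terms of the disorder averaged electron conductivity.

Lee, Krotov, Gan and Kivelson\cite{lkgk} found that $\sxy^f=-1/2$ at $\nu=1/2$, if the band mass $m_b$ tends to zero and the disorder is particle-hole symmetric. They assumed that no term non-analytic in $m_b$ survives the limit, that the symmetry is not spontaneously broken, and that $\sxx\neq0$. Without disorder, lowest order perturbation theory gave them $\sxy^f=0$ instead.

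The value $-1/2$ is built into Son's Dirac theory.\cite{son} Wang, Cooper, Halperin and Stern\cite{wchs} then obtained $\sxy^f=-\nu$ from the non-relativistic theory with weak smooth disorder. Since their calculation does not require $m_b\to0$, they proposed that particle-hole symmetry emerges even when Landau levels mix. The same value follows from a Fermi surface Berry phase.\cite{ws} At $\nu=1/2$ it also follows from a supersymmetry of the mean-field Hamiltonian,\cite{kmr} although numerical work on that Hamiltonian shows deviations at non-zero frequency.\cite{krm}

Two claims should be kept apart here. One is that symmetry fixes $\sxy^f$ when $m_b\to0$. The other is that the value persists when the symmetry is absent. The second claim rests on effective theories in which the density responds linearly to the potential. To our knowledge, $\sxy^f$ has not been obtained from the interacting electron Hamiltonian with disorder at finite $m_b$.

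Our aim is to do this for a potential $U({\bf r})$ that varies on a length $d$ large compared with the magnetic length. Let $K_{ab}=\p_a\p_bU$ be its curvature matrix, and let $\la\cdots\ra_e$ denote an average over the equilibrium positions of the electrons and over the disorder. We shall prove that at a complex frequency $z$, with ${\rm Im}\,z>0$ and $|z|\le C/d$,
\be
\sxy^f=\nu\,\frac{\la\det K\ra_e-\det\la K\ra_e}{\det\left(\la K\ra_e-m_bz^2\right)}+{\cal O}(\eta),
\qquad \eta=\frac1d+\frac{1}{d^2\,{\rm Im}\,z}.
\label{main}
\ee
Here $\eta$ must be small, and the modulus of the denominator must be at least a constant times $d^{-4}$. The error is uniform in the size of the system. The interaction, the amplitude of the disorder, the temperature and the cyclotron energy may all be comparable. We assume neither a symmetry nor anything about the phase that the electrons form.

In the low frequency window
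\be
d\to\infty,\qquad d^{-2}\ll{\rm Im}\,z\le|z|\ll d^{-1},
\label{window}
\ee
the frequency drops out, and the averages are fixed by the equation of state of the clean system. For Gaussian disorder we shall find
\be
\sxy^f=-\nu+\nu^2\,\frac{\p\ln\chi}{\p\nu},
\label{gauss}
\ee
where $\chi=\p\nu/\p\mu$ is the disorder averaged compressibility. This tends to $-1/2$ at $\nu=1/2$ as $m_b\to0$, without any of the three assumptions above. At every $m_b>0$, however, it differs from $-1/2$ for all but isolated values of the disorder strength.

In Section I we compute the electron conductivity. In Section II we deduce Eqs.~(\ref{main}) and (\ref{gauss}), and in Section III we prove the two statements about the value $-1/2$. Section IV treats zero frequency; unlike the earlier sections, it relies on the semiclassical theory of the composite Fermi liquid. Section V discusses the scope of the results. We set $\hbar=e=c=k_B=B=1$ and write $m$ for $m_b$. Thus the magnetic length is one and $\omega_c=1/m$. Conductivities are in units of $e^2/h$. For anisotropic disorder, $\sxy^f$ means the antisymmetric part of $\sigma^f$.

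\section{The electron conductivity in smooth disorder}

\subsection{Intuitive discussion: electrons in a curved potential}

In a parabolic potential the center of mass decouples from the interaction.\cite{kohn} Its low frequency Hall conductivity is $\nu(1+\det K/z^2+\cdots)$, and $\rho^f$ is a symmetric matrix. The curvature alone thus gives no composite fermion Hall effect.

A smooth random potential looks parabolic locally, with a curvature of order $d^{-2}$ that changes from place to place. Above the drift frequency, which is also of order $d^{-2}$, different regions should respond independently, so their conductivities should add. The averaged Hall conductivity then contains $\la\det K\ra_e$, whereas inverting the averaged tensor produces $\det\la K\ra_e$. The mismatch is the numerator of Eq.~(\ref{main}).

Now $\det K$ is even in $U$, and it is a total derivative. If the disorder is symmetric and the density modulation is odd in $U$, then $\la\det K\ra_e=0$, which gives $\sxy^f=-\nu$. Any even part of the modulation changes this value.

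The effect we are after is of order $d^{-4}$ in the force correlation function. The work lies in showing that interactions and Landau level mixing contribute nothing else at this order.

\subsection{The force correlation function}

We consider spinless electrons on a torus of side $L$ and area $A$, with
\be
H=\sum_j\left[\frac{\pi_j^2}{2m}+U({\bf r}_j)\right]+\sum_{j<k}v({\bf r}_j-{\bf r}_k),\qquad [\pi_x,\pi_y]=i .
\ee
The interaction is smooth, even and non-negative, and is summed over periodic images. For every $n\geq0$, the $n$th derivatives obey
\be
|\p^nv|\le C_n(1+r)^{-3-n},\qquad |\p^nU|\le C_nd^{-n},
\label{hyp}
\ee
with $1\le d\le L$. An example of $v$ is a Coulomb interaction screened by a gate and rounded at short distances.

The brackets $\la\cdots\ra$ refer to the grand canonical ensemble. Constants $C$ may depend on $m$, on the $C_n$, and on upper bounds for $T$ and $|\mu|$. They do not depend on $L$, $d$, $z$ or the realization of $U$. The case $T=0$ is included as the limit $T\to0$. At fixed particle number the eigenfunctions are smooth and the spectrum is discrete, so there are no difficulties with operator domains.

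Let $G_{OO'}=-i\int_0^\infty dt\,e^{izt}\la[O(t),O']\ra$. Integration by parts gives
\be
G_{\dot OO'}=-G_{O\dot O'}=i\la[O,O']\ra-izG_{OO'}.
\label{eom}
\ee
With ${\bf J}=\sum_j\boldsymbol\pi_j/m$, the Kubo formula is $\sigma=(2\pi i/zA)\left(\la N\ra/m+G_{JJ}\right)$. The interaction cancels in the equation of motion
\be
m\dot{\bf J}=\ep{\bf J}+{\bf F},\qquad {\bf F}=-\sum_j\nabla U({\bf r}_j).
\ee
We also have $[J_a,J_b]=i\ep_{ab}N/m^2$ and $[F_a,mJ_b]=-i\sum_jK_{ab}({\bf r}_j)$. Setting $\Gamma=-imz-\ep$, we obtain from Eq.~(\ref{eom}) the matrix identities
\be
\Gamma G_{JJ}=G_{FJ}+\ep\la N\ra/m,\qquad G_{FJ}\Gamma=-G_{FF}-\Big\la\sum_jK({\bf r}_j)\Big\ra .
\ee
Hence
\be
\sigma=\nu\left(\Gamma^{-1}-\Gamma^{-1}M\Gamma^{-1}\right),\qquad
M=\frac iz\left(\la K\ra_e+\frac{G_{FF}}{\la N\ra}\right).
\label{force}
\ee
This is the familiar force correlation form of the conductivity.\cite{gh} It is linear in $\la N\ra$, $\la\sum_jK\ra$ and $G_{FF}$, so it also holds when these are averaged over the disorder at a common $\mu$. We choose $\mu$ so that the averaged filling is exactly $\nu$. It is shown in Section II B that this $\mu$ stays bounded.

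\subsection{Bounds on local operators}

Let $w({\bf r})$ be $(1+r^2)^{-3/2}$ summed over periodic images, and let $\cN_j=\sum_{k\ne j}w({\bf r}_j-{\bf r}_k)$. In this subsection we first show that
\be
\Big\la\sum_j\left[(1+\pi_j^2)^2+\cN_j^2\right]\Big\ra\le CA .
\label{moment}
\ee

The second term is controlled by the first through the exclusion principle, in the manner of Dyson and Lenard.\cite{dl} Divide the torus into squares $b$ of side between one and two, containing $n_b$ electrons. Consider the one-particle form
\be
q_b(\psi)=\int_b\Big(|\psi|^2+\sum_\lambda|\pi_\lambda\psi|^2+\sum_{\lambda\kappa}|\pi_\lambda\pi_\kappa\psi|^2\Big).
\ee
In a gauge centered on $b$ it is equivalent to the square of the second order Sobolev norm. Its $n$th eigenvalue is therefore at least a constant times $n^2$, and $n_b$ fermions cost at least a constant times $n_b^3$. Since the $\pi_\lambda$ are combinations of ladder operators, $\sum_bq_b(\psi)\le C\|(1+\pi^2)\psi\|^2$. Since $w$ is integrable, the H\"older and Young inequalities then give
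\be
\sum_j\cN_j^2\le C\sum_bn_b^3\le C\sum_j(1+\pi_j^2)^2 .
\label{pauli}
\ee

For the first term we use the energy-entropy inequality.\cite{fv} Let $a_i$ annihilate a Landau orbital of kinetic energy $e_i$, and let $n_i=\la a_i^\dagger a_i\ra$. Let $|\alpha\ra$ be the eigenstates of $H-\mu N$, with eigenvalues $E_\alpha$ and Gibbs weights $p_\alpha$. The numbers $p_\alpha|\la\beta|a_i|\alpha\ra|^2/n_i$ form a probability distribution, in which $e^{(E_\alpha-E_\beta)/T}$ has mean $(1-n_i)/n_i$. By Jensen's inequality,
\be
\la a_i^\dagger[a_i,H-\mu N]\ra\le Tn_i\ln\frac1{n_i}\le\frac{e_in_i}{2}+Te^{-e_i/2T}.
\ee
We multiply by $e_i^n$, with $n=0$ or $1$, and sum over $i$. In terms of $t_j=\pi_j^2/2m$ and $\Phi_j=U({\bf r}_j)+\sum_{k\ne j}v({\bf r}_j-{\bf r}_k)$, the result is
\be
\frac12\Big\la\sum_jt_j^{n+1}\Big\ra+{\rm Re}\Big\la\sum_jt_j^n(\Phi_j-\mu)\Big\ra\le CA .
\label{eeb}
\ee

Take $n=0$. We have $\Phi_j\ge-C$, and counting orbitals gives $N\le\delta\sum_jt_j+C_\delta A$ for any $\delta>0$. Thus $\la N\ra$ and $\la\sum_jt_j\ra$ are at most $CA$.

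For $n=1$ we use the identity
\be
\tfrac12\{\pi^2,\Phi\}=\boldsymbol\pi\cdot\Phi\boldsymbol\pi-\tfrac12\nabla^2\Phi .
\label{ident}
\ee
It gives $\frac12\{t_j,\Phi_j\}\ge-C(1+t_j+\cN_j)$, so that $\la\sum_jt_j^2\ra\le CA+C\la\sum_j\cN_j\ra$. Writing $\cN_j\le\delta\cN_j^2+1/\delta$ and using Eq.~(\ref{pauli}), we can absorb the last term into the left side. This proves Eq.~(\ref{moment}).

We apply Eq.~(\ref{moment}) through a counting rule. Say that an operator has {\it order} $n$ and {\it size} $\delta$ if it is a sum of a bounded number of terms
\be
\sum_{j_1,\dots,j_s\ {\rm distinct}}c({\bf r}_{j_1},\dots,{\bf r}_{j_s})\,\pi\cdots\pi,\qquad q+2(s-1)\le n .
\ee
Here there are $q$ factors of $\pi$, belonging to these $s$ particles. The function $c$ and each of its derivatives must be bounded by $C\delta$ times a product of factors $w$ that connects the $s$ particles. For example, $H$ has order 2 and size 1. Two facts follow.

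(a) The commutator of operators of orders $n,n'$ and sizes $\delta,\delta'$ has order $n+n'-1$ and size $\delta\delta'$. Indeed, two terms commute unless they share a particle, and the highest power of $\pi$ cancels in their commutator.

(b) An operator of order 4 and size $\delta$ has expectation value ${\cal O}(\delta A)$. To see this, move half of the factors $\pi$ to the left of $c$, which generates only terms of lower order. The Schwarz inequality bounds the expectation value by $C\delta$ times that of
\be
\sum_j\left[(1+\pi_j^2)^2+\cN_j+\boldsymbol\pi_j\cdot\cN_j\boldsymbol\pi_j+\cN_j^2\right].
\ee
By Eq.~(\ref{ident}) and $|\nabla^2w|\le Cw$, the third term is bounded by a multiple of the others. Equation (\ref{moment}) then applies.

\subsection{Separating the drift from the cyclotron motion}

Fix a component of the force and write it as $F=\sum_jf({\bf r}_j)$, with $f=-\p_aU$. Then $f={\cal O}(d^{-1})$, and each derivative gains a factor $d^{-1}$. Introduce the divergence-free field $\boldsymbol\xi=(-\p_yf,\p_xf)$ and the operators
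\be
Y=\sum_j\boldsymbol\xi({\bf r}_j)\cdot\boldsymbol\pi_j,\qquad W=F+Y .
\ee
Physically, $W$ is the force evaluated at the guiding centers ${\bf r}+\ep\boldsymbol\pi$, to first order in the cyclotron radius. It is also the standard generator of the area-preserving flow $\boldsymbol\xi$.\cite{apd} With $DO=i[W,O]$, direct calculation gives
\be
Dg({\bf r})=\boldsymbol\xi\cdot\nabla g,\qquad D\pi_\lambda=-(\p_\lambda\xi_\kappa)\pi_\kappa,\qquad
[W_f,W_g]=-iW_{\p_xf\p_yg-\p_yf\p_xg}.
\label{algebra}
\ee
In the second relation, the term $\p_\lambda f$ has canceled against the one coming from $[\pi_x,\pi_y]$.

Differentiating $m\dot F=\frac12\sum_j\{\p_\lambda f,\pi_{j\lambda}\}$ once more, we find $m\ddot F=Y/m+Z$, where
\be
Z=\sum_j\left[\frac{\{\pi_{j\lambda},\{\pi_{j\kappa},\p_\lambda\p_\kappa f\}\}}{4m}-\nabla f\cdot\nabla U\right]
-\sum_{j<k}\left[\nabla f({\bf r}_j)-\nabla f({\bf r}_k)\right]\cdot\nabla v({\bf r}_j-{\bf r}_k).
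\ee
The interaction enters only through a {\it difference} of gradients, which is at most $Cd^{-3}$ times the separation. (This estimate is applied to each periodic image separately.) Hence $Z$ has order 2 and size $d^{-3}$. Eliminating $Y$, we arrive at the exact relation
\be
F+m^2\ddot F=W+mZ\equiv Q .
\label{Q}
\ee

For a Hermitian $O$ that conserves particle number, define
\be
\|O\|^2=\la[O,[H,O]]\ra=\sum_{\alpha\beta}(p_\alpha-p_\beta)\,\omega_{\beta\alpha}\,|O_{\beta\alpha}|^2,\qquad \omega_{\beta\alpha}=E_\beta-E_\alpha .
\ee
Every term is non-negative, so this is a seminorm. We need three estimates:
\be
\|F\|^2\le\frac{CA}{d^4},\qquad \|Q\|^2\le\frac{CA}{d^6},\qquad
\la[Q_a,Q_b]\ra=-i\ep_{ab}\Big\la\sum_j\det K({\bf r}_j)\Big\ra+{\cal O}\!\left(\frac{A}{d^5}\right).
\label{three}
\ee

The first follows from $\|F\|^2=\la\sum_j|\nabla f|^2\ra/m$.

For the second, rules (a) and (b) give $\|Z\|^2\le CAd^{-6}$, and it remains to bound $\|W\|^2=\la D^2H\ra$. By Eq.~(\ref{algebra}), $D\pi$ and $D^2\pi$ are linear in $\pi$, with coefficients of size $d^{-3}$ and $d^{-6}$ respectively. The potential contributes $(\boldsymbol\xi\cdot\nabla)^2U={\cal O}(d^{-6})$. With $\boldsymbol\xi_j=\boldsymbol\xi({\bf r}_j)$, the interaction contributes
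\be
D^2v=(\xi_j-\xi_k)_\lambda(\xi_j-\xi_k)_\kappa\,\p_\lambda\p_\kappa v+
\left[(\boldsymbol\xi\cdot\nabla\boldsymbol\xi)_j-(\boldsymbol\xi\cdot\nabla\boldsymbol\xi)_k\right]\cdot\nabla v ,
\ee
which is ${\cal O}(d^{-6}w)$ by Eq.~(\ref{hyp}). Thus $D^2H$ has order 2 and size $d^{-6}$, and rule (b) applies.

For the third, Eq.~(\ref{algebra}) gives $[W_x,W_y]=-iW_{\det K}$. The part of $W_{\det K}$ linear in $\pi$ has size $d^{-5}$. In $[W_a,Z_b]$ the function $f$ appears only through its derivatives, so this commutator has size $d^{-5}$. Finally, $[Z_a,Z_b]$ has size $d^{-6}$. All of these have order at most 3.

We now turn to the spectral representation
\be
G_{F_aF_b}=\sum_{\alpha\beta}\frac{(p_\alpha-p_\beta)(F_a)_{\alpha\beta}(F_b)_{\beta\alpha}}{z-\omega_{\beta\alpha}} .
\ee
Equation (\ref{Q}) says that $Q_{\beta\alpha}=(1-m^2\omega_{\beta\alpha}^2)F_{\beta\alpha}$. This suggests the decomposition
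\be
\frac1{z-\omega}=\frac{(1-m^2\omega^2)^2}{z}+\frac{\omega(1-m^2\omega^2)^2}{z(z-\omega)}+\frac{m^2\omega^2(2-m^2\omega^2)}{z-\omega}.
\ee
The first term sums to $\la[Q_a,Q_b]\ra/z$. By the Schwarz inequality, the second contributes at most $\|Q_a\|\|Q_b\|/(|z|\,{\rm Im}\,z)$. In the third we use
\be
\left|\frac{\omega}{z-\omega}\right|\le\frac{|z|}{{\rm Im}\,z},\qquad |2-m^2\omega^2|\le2+(1-m^2\omega^2)^2 .
\ee
Its contribution is then at most $m^2(2\|F_a\|\|F_b\|+\|Q_a\|\|Q_b\|)\,|z|/{\rm Im}\,z$.

Inserting Eq.~(\ref{three}), we find a total error in $G_{FF}$ of order
\be
\frac{A}{d^4|z|}\left(\frac1d+\frac1{d^2\,{\rm Im}\,z}+\frac{|z|^2}{{\rm Im}\,z}\right).
\ee
For $|z|\le C/d$ the bracket is ${\cal O}(\eta)$. Therefore
\be
M=\frac iz\la K\ra_e+\frac{\ep}{z^2}\la\det K\ra_e+{\cal O}(\eta\zeta^2),\qquad \zeta\equiv\frac1{d^2|z|}\le\eta .
\label{M}
\ee
The second term is a real space counterpart of the Hall sum rules for band electrons, which involve the determinant of the inverse mass tensor.\cite{sss} Those rules give the behavior above the band width. Equation (\ref{M}) holds far below the interaction energy, because a smooth force is almost conserved.

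\section{Consequences for the composite fermion conductivity}

\subsection{The general formula}

Inverting Eq.~(\ref{force}) gives $\nu\rho=(1-M\Gamma^{-1})^{-1}\Gamma$. Here $M={\cal O}(\zeta)$, $\Gamma^{-1}=\ep+{\cal O}(z)$ and $|z|\le C\eta$. With Eq.~(\ref{connection}) we obtain
\be
\nu\rho^f=-imz+M+M\ep M+{\cal O}(\eta\zeta^2).
\ee
Any symmetric matrix $S$ satisfies $S\ep S=\ep\det S$. Hence
\be
\nu\rho^f=\frac iz\left(\la K\ra_e-mz^2\right)+\frac{\ep}{z^2}\left(\la\det K\ra_e-\det\la K\ra_e\right)+{\cal O}(\eta\zeta^2).
\label{rhof}
\ee
For a $2\times2$ matrix, the antisymmetric part of the inverse is minus the antisymmetric part divided by the determinant. Since $|z|\le C\zeta$,
\be
\det(\nu\rho^f)=-z^{-2}\det\left(\la K\ra_e-mz^2\right)+{\cal O}(\zeta^3).
\ee
Taking the ratio proves Eq.~(\ref{main}).

Equation (\ref{main}) also connects the two values found in Ref.~\onlinecite{lkgk}. When $m|z|^2$ is much larger than $\la K\ra_e$, inertia dominates and $\sxy^f$ approaches zero, the clean result. In the opposite case, which is the window (\ref{window}),
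\be
\sxy^f=-\nu+\nu\,\frac{\la\det K\ra_e}{\det\la K\ra_e}.
\label{plateau}
\ee
The crossover occurs at the geometric mean of the cyclotron and drift frequencies.

\subsection{Reduction to the equation of state}

Suppose that as $d\to\infty$, the joint distribution of $U$ and $d^2K$, taken over position and disorder, tends to that of a number $u$ and a matrix $h$. Suppose also that $u$ takes no single value with non-zero probability. A bar will denote the average over this distribution. Let $P_0(\mu)$ be the pressure of the clean interacting system, including all Landau levels, and let $\nu_0=2\pi P_0'$ be its filling. We shall show that Eq.~(\ref{plateau}) becomes
\be
\sxy^f=-\nu+\nu^2\,\frac{\overline{\nu_0(\mu-u)\det h}}{\det\overline{\nu_0(\mu-u)\,h}},\qquad \overline{\nu_0(\mu-u)}=\nu ,
\label{eos}
\ee
provided that the denominator is non-zero.

This is a local density limit of a well known type.\cite{mp} We give the argument in order to include the magnetic field. Let $P_R(\mu)$ be the pressure of a clean square of side $R$ with hard walls. It is independent of the position of the square, by magnetic translation symmetry. It is also convex in $\mu$, and lies between zero and the ideal gas pressure. We compare it with $P[U]=(T/A)\ln{\rm Tr}\,e^{-(H-\mu N)/T}$, taking $1\ll R\ll d$. Across a square, $U$ varies by ${\cal O}(R/d)$.

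For a lower bound on $P[U]$, cover the torus with squares separated by corridors of width $R^{3/4}$. Use the product of their Gibbs states as a trial state. Each square holds ${\cal O}(R^2)$ electrons, so the interaction between squares costs ${\cal O}(R^4R^{-9/4})=o(R^2)$ per square. The same construction inside a much larger square shows that $P_R$ converges as $R\to\infty$. Its limit is $P_0$.

For an upper bound, take squares that overlap by $R^{3/4}$. Choose smooth functions $\theta_i$ supported in them, with $\sum_i\theta_i^2=1$ and $|\nabla\theta_i|\le CR^{-3/4}$. The map $\psi\to\oplus_i\theta_i\psi$ embeds the Fock space isometrically in the product of the Fock spaces of the squares. Restrict the sum of the hard wall Hamiltonians to the embedded space. Its kinetic energy exceeds that of $H$ by at most $CR^{-3/2}N$. Its interaction is multiplied by $\sum_i\theta_i^2({\bf r}_j)\theta_i^2({\bf r}_k)\le1$, and so is no larger than that of $H$. By the min-max principle, the partition function is at most the product of those of the squares, with $\mu$ shifted by $o(1)$.

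The two bounds agree, and so
\be
P[U]-\frac1A\int d^2r\,P_0(\mu-U({\bf r}))\to0
\label{lda}
\ee
uniformly in $L\geq d$.

Apply this to $U+\lambda g$, where $g$ is $1$, $d^2K_{ab}$ or $d^4\det K$. The disorder averaged pressure is convex in $\lambda$. Its limit is differentiable at $\lambda=0$, since $P_0$ has at most countably many kinks and $\mu-u$ meets them with probability zero. The derivatives therefore converge, which gives
\be
\frac{2\pi}{A}\Big\la\sum_jg({\bf r}_j)\Big\ra\to\overline{\nu_0(\mu-u)\,g}.
\ee

It remains to fix $\mu$. The bound by the ideal gas shows that $\nu_0\to0$ as $\mu\to-\infty$, and that $\nu_0\le C(1+|\mu|)$. Filling any fixed number of Landau levels costs a finite energy per unit area, so $\nu_0\to\infty$ as $\mu\to\infty$. The chemical potential at filling $\nu$ therefore stays bounded, and its limit points solve the second equation in (\ref{eos}). If there are several solutions, monotonicity shows that they give the same $\nu_0(\mu-u)$ with probability one. This proves Eq.~(\ref{eos}).

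\subsection{Gaussian disorder}

A Gaussian field is unbounded. We define it as the limit, taken last, of normalized sums of independent copies of a bounded symmetric field. Since $\nu_0$ grows at most linearly, the central limit theorem lets us pass to this limit in Eq.~(\ref{eos}).

Let $\gamma=\overline{u^2}$. Let $\Lambda$ be the covariance matrix of $d\,\nabla U$, which is positive definite for a field that varies in both directions. Integration by parts over the torus gives $\overline{uh}=-\Lambda$ and $\overline{\det h}=0$. We can thus write $h=-u\Lambda/\gamma+\tilde h$, where $\tilde h$ is independent of $u$, has zero mean, and satisfies $\overline{\det\tilde h}=-\det\Lambda/\gamma$. In terms of $\bar\nu(\mu,\gamma)=\overline{\nu_0(\mu-u)}$,
\be
\overline{\nu_0h}=-\frac{\Lambda}{\gamma}\,\overline{u\nu_0}=\Lambda\,\p_\mu\bar\nu,\qquad
\overline{\nu_0\det h}=\frac{\det\Lambda}{\gamma^2}\,\overline{(u^2-\gamma)\nu_0}=\det\Lambda\;\p_\mu^2\bar\nu .
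\ee
The matrix $\Lambda$ cancels from Eq.~(\ref{eos}), leaving $\sxy^f=-\nu+\nu^2\p_\mu^2\bar\nu/(\p_\mu\bar\nu)^2$. This is Eq.~(\ref{gauss}).

Here $\chi=\p_\mu\bar\nu$ is strictly positive, because it is the Gaussian average of a non-zero positive measure. The condition on the denominator is therefore automatic. So is the condition $\sxx\ne0$, since $\sxx\simeq i\nu\la K_{yy}\ra_e/z$.

\section{Is the value $-1/2$ universal?}

\subsection{Vanishing band mass}

We first show that Eq.~(\ref{eos}) reproduces the value of Ref.~\onlinecite{lkgk}. Only the clean pressure is involved. Measure $\mu$ and the kinetic energy from $\omega_c/2$. Let $\Pi_j$ project particle $j$ on the lowest Landau level, and let $N'$ count the electrons in higher levels. In this subsection the constants are independent of $m\le1$.

Restricting the trace to the lowest level gives $P\ge P_{\rm LLL}$, where $P_{\rm LLL}$ is the pressure of the projected Hamiltonian. For the opposite bound, let $H'$ be $H$ with $v_{jk}$ replaced by $\Pi_j\Pi_kv_{jk}\Pi_j\Pi_k$. The pressure of $H'$ is $P_{\rm LLL}$ plus that of an ideal gas in the higher levels, which vanishes as $m\to0$. By the variational principle and $v\geq0$,
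\be
P\le P[H']-\frac{\la H-H'\ra}{A}\le P[H']+\frac1A\Big|\Big\la\sum_{j\ne k}(1-\Pi_j\Pi_k)v_{jk}\Pi_j\Pi_k\Big\ra\Big| .
\label{mix}
\ee

At fixed ${\bf r}_j$, the sum $\sum_kv_{jk}\Pi_k$ is a one-body operator on the other fermions. Its norm is therefore at most the trace norm of $v\Pi$. Resolving $\Pi$ into coherent states $|{\bf R}\ra$ bounds this trace norm by $C\int d^2R\,\|v|{\bf R}\ra\|\le C$. Now write $1-\Pi_j\Pi_k=(1-\Pi_j)+\Pi_j(1-\Pi_k)$. The Schwarz inequality bounds the last term of Eq.~(\ref{mix}) by $C(\la N\ra\la N'\ra)^{1/2}/A$.

Next, $P\ge0$ and $v\ge0$ imply that half of the kinetic energy per unit area is at most the pressure of an ideal gas of mass $2m$. Hence $\la N'\ra\le CmA$ and $\la N\ra\le CA$. We conclude that $P\to P_{\rm LLL}$ as $m\to0$, uniformly in $L$. By convexity, $\nu_0$ converges at every point of continuity of its limit.

The projected Hamiltonian is particle-hole symmetric,\cite{girvin} so the limit obeys
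\be
\nu_0(\mu_0+x)+\nu_0(\mu_0-x)=1
\ee
for some $\mu_0$ and almost every $x$. For symmetric disorder, $(u,h)$ and $(-u,-h)$ have the same distribution. The filling is then $1/2$ at $\mu=\mu_0$, and
\be
\overline{\nu_0(\mu_0-u)\det h}=\tfrac12\,\overline{\det h}=0 .
\ee
Thus $\sxy^f\to-1/2$ whenever the limiting denominator in Eq.~(\ref{eos}) is non-zero, and in particular for Gaussian disorder.

No analyticity in $m$ was needed. Nor does it matter if the state breaks particle-hole symmetry, as has been proposed for the composite Fermi liquid.\cite{bmf} The pressure is symmetric even when the state is not.

\subsection{Non-zero band mass}

The function $\bar\nu(\mu,\gamma)$ is real analytic for $\gamma>0$, and satisfies $\p_\gamma\bar\nu=\frac12\p_\mu^2\bar\nu$. Since $\chi>0$, the chemical potential $\mu(\gamma)$ at fixed filling is also real analytic. Equation (\ref{gauss}) can then be rewritten as
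\be
\sxy^f=-\nu-\frac{2\nu^2}{\chi}\left(\frac{\p\mu}{\p\gamma}\right)_\nu .
\label{shift}
\ee
The deviation from $-\nu$ measures how the chemical potential moves as the disorder is increased.

Suppose that the zeros of $\p\mu/\p\gamma$ accumulate at some $\gamma>0$. By analyticity $\mu$ is constant, and so $\bar\nu(\mu,\gamma)=\nu$ for {\it all} $\gamma$. But $\nu_0$ is non-negative and non-decreasing, which implies
\be
\bar\nu(\mu,\gamma)\ge\nu_0(\mu+\sqrt\gamma)\;{\rm Prob}(u<-\sqrt\gamma).
\ee
The probability is independent of $\gamma$. At non-zero $m$ the function $\nu_0$ is unbounded, so the right side diverges with $\gamma$. This is a contradiction.

Therefore, {\it for every non-zero band mass, every temperature and every interaction in our class, $\sxy^f\ne-\nu$ except at isolated values of the disorder variance.} This holds although the disorder is exactly particle-hole symmetric, and it includes arbitrarily weak disorder.

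Free electrons at $T>0$ in weak disorder provide a simple illustration. For $T\ll\omega_c$ we have $\chi=\nu(1-\nu)/T$, which gives $\sxy^f=-\nu^2/(1-\nu)$. This is $-1/2$ at $\nu=1/2$, but $-1/12$ at $\nu=1/4$. For $T\gg\omega_c$ we have $\chi=\nu/T$, and $\sxy^f=0$.

\section{Semiclassical results at zero frequency}

The bound (\ref{main}) gives no information below the drift frequency. To reach $z=0$, we adopt the semiclassical description used in Ref.~\onlinecite{wchs}. It assumes a composite Fermi liquid at $T=0$ and neglects dynamical gauge fluctuations. The results of this section hold within that description; they are not theorems about $H$. We take isotropic disorder and work to first order in $1/k_Fd$.

Let $\delta\nu({\bf r})$ be the equilibrium modulation of the filling, which we do {\it not} assume to be linear in $U$. The composite fermions feel a field $b=-\delta\nu/\nu$. Their local Fermi wave number is $k_F({\bf r})=k_F(1+\delta\nu/2\nu)$, with $k_F^2=2\nu$. Let $s$ be the arc length along a trajectory, $\theta$ its direction, and $\hat{\bf n}$ its left normal. Then
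\be
\frac{d\theta}{ds}=-\frac{b}{k_F({\bf r})}+\hat{\bf n}\cdot\nabla\ln k_F({\bf r}),\qquad
\sxx^f-i\sxy^f=\frac12\int_0^\infty ds\,\overline{k_F({\bf r}(0))\,e^{i[\theta(s)-\theta(0)]}},
\label{sc}
\ee
where the initial position and direction are averaged uniformly.

The variation of $k_F$ can be removed by displacing the particle sideways, as in the dipole picture of composite fermions.\cite{read,ws} Put $\kappa=-b/k_F$ and $a=-\nu/k_F$, so that $k_F({\bf r})=k_F(1-a\kappa)$. Let ${\bf r}'(s')$ be a curve whose curvature is $\kappa({\bf r}')$. The parallel curve ${\bf r}={\bf r}'+a\hat{\bf n}$ has $ds=(1-a\kappa)ds'$. To first order in $a$, its curvature is $\kappa+a\kappa^2-a\hat{\bf n}\cdot\nabla\kappa$, evaluated at ${\bf r}$. It therefore solves the first equation in (\ref{sc}).

The second equation in (\ref{sc}) acquires a factor $1-a\kappa$ at each end of the curve. Let ${\cal C}(s')=\overline{e^{i[\theta(s')-\theta(0)]}}$. By stationarity, each factor adds $ia\,d{\cal C}/ds'$ to the integrand. Since ${\cal C}$ decays from one to zero,
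\be
\sxx^f-i\sxy^f=\frac{k_F}{2}\int_0^\infty{\cal C}\,ds'+i\nu .
\label{dip}
\ee
If the {\it density} is symmetrically distributed, ${\cal C}$ is real and $\sxy^f=-\nu$. This is the result of Ref.~\onlinecite{wchs}.

For a symmetric {\it potential}, however, nonlinear screening makes the density asymmetric. Expanding $\nu_0(\mu-U)$ gives
\be
\kappa=\kappa_1+\lambda\left(\kappa_1^2-\overline{\kappa_1^2}\right),\qquad
\kappa_1=-\frac{\chi U}{\nu k_F},\qquad \lambda=\frac{\nu k_F}{2}\frac{\p\ln\chi}{\p\nu}.
\ee
Let $U$ be Gaussian, and weak enough that the mean free path $l$ is much larger than $d$. For $s'\gg d$,
\be
\ln{\cal C}=-s'\left(\frac{c_2}{2}+\frac{ic_3}{6}+\cdots\right),
\ee
where $c_n$ is the $n$th cumulant of the deflection per unit length. The first cumulant is exactly zero, since the motion preserves the uniform measure and $\bar\kappa=0$.

To leading order in $d/l$, the other cumulants can be computed along a straight line. Thus $c_2=\int_{-\infty}^\infty ds\,\overline{\kappa_1(s)\kappa_1(0)}=2/l$. In $c_3$, the term $\lambda\kappa_1^2$ can be placed in three ways and contracted in two, so $c_3=6\lambda c_2^2$. Bending of the path and higher cumulants enter at higher order in $d/l$.

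A third cumulant produces skew scattering, as in the anomalous Hall effect.\cite{skew} By Eq.~(\ref{dip}), it adds $k_Fc_3/3c_2^2=2\lambda k_F$ to $\sxy^f$. Hence
\be
\sxy^f(z=0)=-\nu+2\nu^2\,\frac{\p\ln\chi}{\p\nu}.
\label{dc}
\ee
The skewness vanishes with the disorder, but its effect on $\sxy^f$ does not, because it is multiplied by $l^2$. Like Eq.~(\ref{gauss}), the result is independent of the spectrum of the disorder.

\section{Concluding discussion}

Equations (\ref{gauss}) and (\ref{dc}) describe different transport regimes, yet the same thermodynamic quantity controls both. Suppose that Landau level mixing adds a term $c(\nu-\frac12)^3$ to the free energy per flux quantum. Then $\sxy^f+\frac12$ equals $-\frac32c\chi$ in the window (\ref{window}), and $-3c\chi$ at zero frequency. In a gated sample $\chi(\nu)$ can be measured capacitively, so the relations contain no adjustable parameter.

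These results do not contradict the calculation of Ref.~\onlinecite{wchs}. That calculation takes the density to be linear in the potential, as is appropriate for very long range interactions, and the correction then vanishes. What fails is the extension of its conclusion to screened interactions. For these, the value $-1/2$ requires $\chi$ to be stationary at half filling, and at non-zero band mass nothing enforces this.

Our exact results have three limitations. They require smooth disorder, and the limit $m_b\to0$ in Section III is taken after the limit of smooth disorder. They do not cover the unscreened Coulomb interaction. They also stop above the drift frequency, where the response is reactive. The symmetry argument of Ref.~\onlinecite{lkgk}, under its own assumptions, has none of these restrictions. Whether Eq.~(\ref{dc}) can be derived from the electron Hamiltonian remains open.

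\end{document}
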